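\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{FP}{Fermionic Problem}
\newtheorem*{BP}{Biseparable Problem}
\newtheorem*{MT}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Unextendible bases of minimum size]{Unextendible bases of minimum size: Orthogonal graph representations in projective varieties}
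\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2013 Chen, Chen, and Zeng showed that an unextendible basis of Slater determinants for $N$ fermions in $M$ modes has at least $N(M-N)+1$ members. They attained this bound with orthogonal states for $N=2$, $M=4$. The present work shows that it is attained for all $N$ and $M$. The minimum size is also found for unextendible bases of symmetrized product states, of fermionic Gaussian states, of states of Schmidt rank at most $k\ge2$, and of biseparable states of three or more parties with arbitrary local dimensions.

These results come from a nonlinear form of the theorem of Lov\'asz, Saks, and Schrijver. Let $X$ be an irreducible projective variety of dimension $D$ that spans $\C^d$, and suppose that the points of $X$ orthogonal to the tangent space at some smooth point have codimension at least three. Then the Hermitian orthogonal representations in $X$ of a graph on $n$ vertices are Zariski dense in $X^n$ if and only if the graph has minimum degree at least $n-D-1$ and connectivity at least $n-d$.
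\end{abstract}

\maketitle

\section{Introduction}

Unextendible product bases were introduced in 1999 by Bennett, DiVincenzo, Mor, Shor, Smolin, and Terhal \cite{BDMSST} as a source of bound entanglement. Such a basis is a set of pairwise orthogonal product states whose orthogonal complement contains no product state. A smaller basis leaves a larger entangled complement, and so the minimum size has been studied closely. Dimension counting gives a lower bound, and Alon and Lov\'asz \cite{AL} decided when that bound is attained. The other cases were completed by Chen and Johnston \cite{CJ} for two parties, by Johnston \cite{J} for qubits, and recently by Wang \cite{W} in general.

All of these results concern distinguishable particles. For identical fermions the unentangled states are the Slater determinants. Schliemann, Cirac, Ku\'s, Lewenstein, and Loss \cite{SCKLL} pointed out that the known constructions do not survive antisymmetrization. Chen, Chen, and Zeng \cite{CCZ} proved the lower bound $N(M-N)+1$ for $N$ fermions in $M$ modes, and showed that it is exact if orthogonality is not required. With orthogonality they attained it for $N=2$, $M=4$, and gave a recursive construction of bases in larger systems. No other nontrivial value of the minimum appears to have been known.

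A parallel question concerns the unextendible biseparable bases of Agrawal, Halder, and Banik \cite{AHB}, whose complements are genuinely entangled subspaces. Here the dimension bound has been attained for three qubits \cite{Bera26}. For three qutrits the construction of \cite{Bera25} leaves a complement of dimension $8$, where the bound allows $16$. Further constructions appear in \cite{ZGY} and, with fully product states, in \cite{Li}. When the local dimensions are equal, fully product states cannot attain the bound \cite{Dem}.

The present work shows that the dimension bound is exact in both problems, in every case. The underlying result is a theorem about graphs. Alon and Lov\'asz relied on the theorem of Lov\'asz, Saks, and Schrijver \cite{LSS1,LSS2} (hereafter LSS), by which a sufficiently connected graph has an orthogonal representation in general position. The Main Theorem below allows the representing points to be confined to a projective variety, such as the Grassmannian of Slater determinants. Two conditions then appear. Minimum degree is measured against the dimension of the variety, and connectivity is measured against the dimension of its span.

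As in LSS, the representation is built one vertex at a time. The difficulty is that each new point must be orthogonal to earlier points that are already constrained, so that statements about general points do not apply directly. The remedy is to treat each point and its complex conjugate as separate variables, which is the standard complexification of real algebraic and CR geometry. The conjugate variables can then be made general, after which the original variables move independently of one another. The required nondegeneracy becomes the nonvanishing of a multilinear function, and this can be checked by linear algebra.

The sections are arranged as follows.

Section~\ref{sec:back} fixes notation and recalls the dimension bound.

Section~\ref{sec:state} states the two problems, introduces tangential codimension with examples, and states the results.

Section~\ref{sec:double} describes the doubling of variables and reduces density to the existence of one regular representation.

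Section~\ref{sec:proof} proves a lemma of Bertini type and the Tangent Independence Lemma, and combines them to prove the Main Theorem.

Section~\ref{sec:more} extends the theorem of Alon and Lov\'asz to several species of particles and notes some limitations.

Appendix~\ref{sec:ubb} treats biseparable states.

\section{Background}\label{sec:back}

\subsection{Notation and conventions}
Let $V$ be a complex inner product space of dimension $d$, with inner product linear in its second argument. For $v\in V$, write $v^*=\langle v,\cdot\rangle\in V^*$. A point of a projective space and a nonzero vector representing it are denoted by the same letter.

Topological terms refer to the complex Zariski topology unless the Euclidean topology is named. A property of a \emph{general} point is one that holds on a nonempty open set. A negative upper bound on the dimension of a set means that the set is empty.

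Throughout, $X\subseteq\PP(V)$ is an irreducible projective variety of dimension $D\ge1$ that spans $V$, and
\[
Y=\{x^*:x\in X\}\subseteq\PP(V^*)
\]
is its conjugate, which is irreducible of dimension $D$ and spans $V^*$. At a smooth point $x\in X$, the tangent space of the affine cone is denoted $T_x\subseteq V$. It has dimension $D+1$ and contains $x$. The space $T_\eta\subseteq V^*$ at a smooth point $\eta\in Y$ is defined in the same way. Conjugation in all coordinates is a homeomorphism $X^n\to Y^n$, and $T_{x^*}=\{t^*:t\in T_x\}$.

For a closed set $Z\subseteq\PP(V)$ and a tuple $\eta=(\eta_1,\dots,\eta_m)\in Y^m$, put
\[
Z_\eta=\{z\in Z:\eta_1(z)=\dots=\eta_m(z)=0\}.
\]
The subtuple of $\eta$ on an index set $I$ is denoted $\eta_I$.

The graph $G$ is simple, with vertex set $\{1,\dots,n\}$, minimum degree $\delta(G)$, and vertex connectivity $\kappa(G)$. Its complement is $H$, and $\Gamma(i)$ is the set of neighbors of $i$ \emph{in $H$}. A \emph{biclique} is a complete bipartite subgraph, not necessarily induced, with both sides nonempty.

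\subsection{Unextendible bases}
\begin{definition}
Let $Z\subseteq\PP(V)$ be closed and nonempty. An \emph{unextendible basis} in $Z$ is a set of pairwise orthogonal points of $Z$ such that no point of $Z$ is orthogonal to all of them. The least size of such a set is denoted $f(Z)$.
\end{definition}

\begin{observation}\label{obs:lower}
Any $\dim Z$ hyperplanes have a common point on $Z$. Hence $f(Z)\ge\dim Z+1$.
\end{observation}

Without orthogonality, general points would attain this bound.

\begin{lemma}\label{lem:cut}
Let $Z\subseteq\PP(V)$ be closed. For general $\eta\in Y^m$,
\[
\dim Z_\eta\le\dim Z-m.
\]
\end{lemma}

\begin{proof}
Since $Y$ is irreducible and spans $V^*$, its points that vanish at a given $z$ form a set of dimension $D-1$. The pairs $(z,\eta)$ with $z\in Z_\eta$ therefore form a set of dimension at most $\dim Z+m(D-1)$. Now project to $Y^m$, which has dimension $mD$.
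\end{proof}

A tuple in $X^n$ is in \emph{general position} if any $d$ or fewer of its entries are linearly independent and no point of $X$ is orthogonal to $D+1$ of its entries. Because $X$ spans $V$, and by Lemma~\ref{lem:cut}, a general tuple is in general position.

\subsection{Connectedness}
Besides standard facts on dimension, normalization, and generic smoothness, the proofs use the following form of Bertini's theorem.

\begin{theorem}[{\cite[Theorem 3.3.3]{Laz}}]\label{thm:conn}
Let $\pi$ be a morphism from an irreducible projective variety to a projective space. If $L$ is a linear subspace whose codimension is less than the dimension of the image of $\pi$, then $\pi^{-1}(L)$ is connected.
\end{theorem}

\section{Statements of results}\label{sec:state}

\subsection{Minimum size problems}
For product states, orthogonality can force a basis above the dimension bound.

\begin{theorem}[Alon and Lov\'asz \cite{AL}]\label{thm:AL}
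Let $p\ge2$ and $d_1,\dots,d_p\ge2$, and put $n=1+\sum_k(d_k-1)$. There is an unextendible product basis of size $n$ in $\C^{d_1}\otimes\dots\otimes\C^{d_p}$ if and only if neither of the following holds:
\begin{enumerate}
\item $n$ is odd and some $d_k$ is even;
\item $p=2$ and some $d_k$ equals $2$.
\end{enumerate}
\end{theorem}

A \emph{Slater determinant} is a nonzero vector $v_1\wedge\dots\wedge v_N$ in $\bigwedge^N\C^M$. These form a Grassmannian of dimension $N(M-N)$. The results of \cite{CCZ} leave the following question.

\begin{FP}
For which $N$ and $M$ is there an unextendible basis of $N(M-N)+1$ Slater determinants?
\end{FP}

A state of $p\ge3$ parties is \emph{biseparable} if it is a product across some partition of the parties into two nonempty groups. For local dimensions $2\le d_1\le\dots\le d_p$, the biseparable states form a union of Segre varieties, of dimension $d_1+d_2\cdots d_p-2$.

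\begin{BP}
For which local dimensions is there an unextendible basis of $d_1+d_2\cdots d_p-1$ biseparable states?
\end{BP}

\subsection{Orthogonal representations in a variety}
\begin{definition}
An \emph{orthogonal representation of $G$ in $X$} is a tuple $x\in X^n$ with $x_i\perp x_j$ for every edge $ij$ of $H$.
\end{definition}

The theorem of LSS says that $G$ has an orthogonal representation by vectors in general position in $\mathbb{R}^d$ if and only if $\kappa(G)\ge n-d$. The corresponding question here is whether the orthogonal representations in $X$ are dense in $X^n$. This is possible because Hermitian orthogonality is not a holomorphic condition. For instance, the unitary group is dense in $GL_d(\C)$. Some hypothesis on $X$ is needed, however.

\begin{example}\label{ex:qubits}
Let $X=\PP^1\times\PP^1$ be the product states of two qubits, so that $D=2$ and $d=4$. Among three pairwise orthogonal points of $X$, two of the three pairs are orthogonal in the same qubit. Two of the points then agree in that qubit. Thus orthogonal triples are not dense in $X^3$.
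\end{example}

\subsection{Tangential codimension}
In Example~\ref{ex:qubits} the section $X\cap x^\perp$ has two components, and they meet at the point orthogonal to all of $T_x$. The following invariant detects this behavior.

\begin{definition}
The \emph{tangential codimension} $\tau(X)$ is the maximum, over smooth points $x\in X$, of the codimension of $X\cap\PP(T_x^\perp)$ in $X$. The empty set has infinite codimension.
\end{definition}

A single tangent space therefore suffices to bound $\tau(X)$ from below. A full projective space has $\tau=\infty$, and Example~\ref{ex:qubits} has $\tau=2$. In the next four examples the inner products are the usual ones, and each variety is irreducible and spans its ambient space.

\begin{example}[Slater determinants]\label{ex:slater}
Let $2\le N\le M-2$; for $N=1$ or $N=M-1$ the Grassmannian is a full projective space. At $x=e_1\wedge\dots\wedge e_N$, the space $T_x$ is spanned by the basis vectors with at least $N-1$ indices in $\{1,\dots,N\}$. Represent a Slater determinant $z$ by an $N\times M$ matrix $[P\mid Q]$ of rank $N$, with $P$ square. Any $N-1$ independent columns of $P$ extend to a nonzero maximal minor, so $z\perp T_x$ forces $\operatorname{rank}P\le N-2$. That condition has codimension $4$, and $\tau\ge4$.
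\end{example}

\begin{example}[Symmetrized products]
Let $M\ge2$, and let $X$ consist of the products $a_1\cdots a_N\in\Sym^N\C^M$ of $N$ vectors, so that $D=N(M-1)$. Put $E=\spn(e_1,e_2)$, and take $x=b_1\cdots b_N$ with pairwise nonproportional $b_j\in E$. The $N$ products $x/b_j$ are a basis of $\Sym^{N-1}E$. The differential of multiplication therefore has image
\[
\sum_j(x/b_j)\,\C^M=(\Sym^{N-1}E)\cdot\C^M,
\]
of dimension $D+1$. Thus $(\PP^{M-1})^N\to X$ is an immersion at $(b_1,\dots,b_N)$. Its fiber over $x$ consists of the permutations of this tuple, so $x$ is smooth and the displayed space is $T_x$. A product is orthogonal to $T_x$ exactly when all of its monomials have degree at least two in $e_3,\dots,e_M$. This means that two of its factors lie in $E^\perp$, and so $\tau\ge4$.
\end{example}

\begin{example}[Fermionic Gaussian states]
Let $M\ge2$, and let $X$ consist of the pure spinors in $\bigwedge^{\mathrm{even}}\C^M$, so that $D=\binom M2$. These are the multiples of the vectors $\exp(\omega)\wedge v_1\wedge\dots\wedge v_r$, where $\omega\in\bigwedge^2\C^M$, the $v_i$ are independent, and $r$ is even \cite[Chapter III]{Che}. Those with a given $r$ form a set of dimension $r(M-r)+\binom{M-r}2=D-\binom r2$. At $x=1$ the tangent space is $\bigwedge^0\oplus\bigwedge^2$, and orthogonality to it forces $r\ge4$. Hence $\tau\ge6$.
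\end{example}

\begin{example}[Bounded Schmidt rank]\label{ex:schmidt}
Let $X$ consist of the $a\times b$ matrices of rank at most $k$, where $2\le k\le\min(a,b)$. Its cone has dimension $k(a+b-k)$. At the matrix with an identity block of size $k$ and zeros elsewhere, $T_x^\perp$ is the opposite block, of size $(a-k)\times(b-k)$. Matrices of rank at most $k$ in that block factor through $\C^k$, so they form a cone of dimension at most $k(a+b-2k)$. Hence $\tau\ge k^2\ge4$.
\end{example}

\subsection{Statement of main results}

\begin{theorem}[Main Theorem]\label{thm:main}
Suppose that $\tau(X)\ge3$. The orthogonal representations of $G$ in $X$ are dense in $X^n$ if and only if
\[
\delta(G)\ge n-D-1\qquad\text{and}\qquad\kappa(G)\ge n-d.
\]
The same two conditions characterize the existence of an orthogonal representation in general position.
\end{theorem}

For $X=\PP(V)$ the first condition follows from the second, and the last assertion is the complex form of the theorem of LSS. Example~\ref{ex:qubits} shows that $\tau(X)\ge2$ would not suffice.

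The edgeless graph on $D+1$ vertices satisfies both conditions, and a representation of it in general position is an unextendible basis. Together with Observation~\ref{obs:lower} and Examples~\ref{ex:slater}--\ref{ex:schmidt}, this gives the next three statements.

\begin{corollary}
If $\tau(X)\ge3$, then $f(X)=\dim X+1$.
\end{corollary}

\begin{corollary}
For all $1\le N<M$, the minimum size of an unextendible basis of Slater determinants in $\bigwedge^N\C^M$ is $N(M-N)+1$.
\end{corollary}

\begin{corollary}
The minimum size of an unextendible basis is
\begin{enumerate}
\item $N(M-1)+1$ for symmetrized product states in $\Sym^N\C^M$, where $M\ge2$;
\item $\binom M2+1$ for even fermionic Gaussian states of $M\ge2$ modes;
\item $k(a+b-k)$ for states of Schmidt rank at most $k$ in $\C^a\otimes\C^b$, where $2\le k\le\min(a,b)$.
\end{enumerate}
\end{corollary}

The bases in (1) are the unextendible Slater permanent bases of \cite{SCKLL}. In (3), the size without orthogonality follows from the work of Cubitt, Montanaro, and Winter \cite{CMW}.

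The set of biseparable states is reducible and needs a separate argument, which is given in Appendix~\ref{sec:ubb}.

\begin{theorem}\label{thm:ubb}
Let $p\ge3$ and $2\le d_1\le\dots\le d_p$. The minimum size of an unextendible biseparable basis in $\C^{d_1}\otimes\dots\otimes\C^{d_p}$ is $d_1+d_2\cdots d_p-1$. Its complement is a genuinely entangled subspace of the largest possible dimension, $(d_1-1)(d_2\cdots d_p-1)$.
\end{theorem}

\section{The doubling construction}\label{sec:double}

\subsection{Doubled representations}
Separating the points from their conjugates gives the closed set
\[
\cB(H)=\{(x,\eta)\in X^n\times Y^n:\eta_k(x_i)=0\text{ whenever }k\in\Gamma(i)\}.
\]
Each edge of $H$ contributes two equations. A point of $\cB(H)$ is \emph{Hermitian} if $\eta_i=x_i^*$ for all $i$, and the Hermitian points correspond exactly to the orthogonal representations. The advantage of $\cB(H)$ is that its fiber over a fixed $\eta$ is a product,
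\begin{equation}\label{eq:fiber}
\prod_{i=1}^nX_{\eta_{\Gamma(i)}}.
\end{equation}

\subsection{Regular representations}
\begin{definition}
A point $x\in X$ is \emph{transverse} to $(\eta_1,\dots,\eta_m)$ if it is a smooth point of $X$, every $\eta_k$ vanishes at $x$, and the restrictions of the $\eta_k$ to $T_x$ are linearly independent. Transversality of a point of $Y$ to a tuple of points of $X$ is defined in the same way. An orthogonal representation is \emph{regular} if each $x_i$ is transverse to $(x_k^*)_{k\in\Gamma(i)}$.
\end{definition}

For $X=\PP(V)$, regularity says that the non-neighbors in $G$ of each vertex are represented by independent vectors. This is the local condition used by LSS.

\begin{proposition}\label{prop:dense}
Let $x$ be a regular representation of $G$. Then $(x,x^*)$ lies on exactly one irreducible component $\cC$ of $\cB(H)$. This component dominates $Y^n$, and its Hermitian points are dense in it. In particular, the orthogonal representations of $G$ are dense in $X^n$.
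\end{proposition}

\begin{proof}
At $q=(x,x^*)$ the equations of $\cB(H)$ have independent differentials with respect to the variables in $X^n$ alone. Near $q$, therefore, $\cB(H)$ is a complex manifold whose projection to $Y^n$ is a submersion. This gives the uniqueness of $\cC$ and its dominance.

Exchanging the two factors by conjugation defines an antiholomorphic involution $\sigma$ of $\cB(H)$, whose fixed points are the Hermitian points. Choose a holomorphic chart $g$ centered at $q$, with values in $\C^e$, in which the differential of $\sigma$ at $q$ is complex conjugation. Then $h=(g+\overline{g\circ\sigma})/2$ is also a holomorphic chart at $q$, and $h\circ\sigma=\overline h$. In this chart the Hermitian points are the points of $\mathbb{R}^e$. A holomorphic function vanishing on them vanishes near $q$, so they are dense in $\cC$. Their projections are then dense in $Y^n$, and conjugation gives the last assertion.
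\end{proof}

\section{Sections, tangent spaces, and independence}\label{sec:proof}

In terms of $H$, the two conditions of the Main Theorem read as follows:
\begin{equation}\label{eq:H}
\begin{gathered}
\text{every vertex of $H$ has degree at most $D$, and}\\
\text{every biclique of $H$ has at most $d$ vertices.}
\end{gathered}
\end{equation}
Indeed, a set of vertices separates $G$ exactly when the remaining vertices span a biclique of $H$. Both conditions are preserved when a vertex is deleted.

\subsection{General sections}
The first task is to describe the factors in \eqref{eq:fiber}. The usual irreducibility theorem of Bertini does not apply, because the hyperplanes are drawn only from $Y$. This is the one place where tangential codimension is used.

\begin{lemma}\label{lem:bertini}
Suppose that $\tau(X)\ge3$, let $0\le m\le D$, and let $\eta\in Y^m$ be general. Then
\begin{enumerate}
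\item the points transverse to $\eta$ are dense in $X_\eta$;
\item $X_\eta$ is irreducible if $m<D$;
\item $X_\eta$ spans $\bigcap_k\ker\eta_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $m=0$ is immediate. Let $\pi:\widetilde X\to X$ be the normalization. It is finite, it is an isomorphism over the smooth points of $X$, and the singular locus of $\widetilde X$ has codimension at least two. Let $Y^\circ$ be the set of smooth $\zeta\in Y$ such that the points of $X$ annihilated by $T_\zeta$ have dimension at most $D-3$. This set is nonempty by hypothesis and open by semicontinuity of fiber dimension. Put
\[
J=\{(z,\eta)\in\widetilde X\times(Y^\circ)^m:\eta_k(\pi z)=0\text{ for all }k\},
\]
and denote the fiber over $\eta$ by $\widetilde X_\eta=\pi^{-1}(X_\eta)$.

Call a point of $J$ \emph{bad} if $z$ is singular, or if some $T_{\eta_k}$ annihilates $\pi z$. Both kinds of bad points form closed sets, of dimensions at most
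\[
(D-2)+m(D-1)\qquad\text{and}\qquad(2D-3)+(m-1)(D-1).
\]
Each of these numbers equals $mD+(D-m-2)$. For general $\eta$, the bad points of $\widetilde X_\eta$ therefore have dimension at most $D-m-2$.

At a point that is not bad, the $m$ equations of $J$ have independent differentials, since the $k$th has nonzero differential in the variable $\eta_k$. By generic smoothness, when $\eta$ is general the projection of $J$ to $(Y^\circ)^m$ is a submersion at every such point of the fiber. Equivalently, the equations have independent differentials in $z$ alone. The set $\widetilde X_\eta$ is nonempty, and its components have dimension at least $D-m$. It follows that it has pure dimension $D-m$, and that it is cut out transversally away from the bad points. By Lemma~\ref{lem:cut}, no component of $X_\eta$ lies in the singular locus of $X$. This proves (1).

For (2), note that distinct components of $\widetilde X_\eta$ can meet only at bad points. Let $\Lambda\subseteq\PP(V)$ be a general linear subspace of codimension $D-m-1$. Then $\pi^{-1}(\Lambda)$ meets every component and contains no bad point. But $\widetilde X_\eta\cap\pi^{-1}(\Lambda)$ is the preimage of a linear subspace of codimension at most $D-1$, so it is connected by Theorem~\ref{thm:conn}. There is thus only one component.

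For (3), use induction on $m$, and put $\eta'=(\eta_1,\dots,\eta_{m-1})$. The variety $\widetilde X_{\eta'}$ is irreducible by the preceding paragraph. Let $\varphi\in V^*$ vanish on $X_\eta$. At a general point of each component of $\widetilde X_\eta$, the variety $\widetilde X_{\eta'}$ is smooth and $\eta_m$ vanishes to first order. The rational function $\varphi/\eta_m$ on $\widetilde X_{\eta'}$ is therefore regular outside a set of codimension two. It is then regular on the normalization of $\widetilde X_{\eta'}$, which is projective, and so it equals a constant $c$. Now $\varphi-c\eta_m$ vanishes on $X_{\eta'}$, and by induction it lies in the span of $\eta_1,\dots,\eta_{m-1}$.
\end{proof}

\subsection{Independence on tangent spaces}
Part (3) of Lemma~\ref{lem:bertini} allows each factor in \eqref{eq:fiber} to be replaced by a linear space whenever a multilinear function is being tested. For $\eta\in Y^n$, define
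\[
W_i=\spn\{\eta_k:k\in\Gamma(i)\}\subseteq V^*,
\]
and let $S_i\subseteq V$ be the annihilator of $W_i$. Abbreviate $T_{\eta_j}$ to $T_j$. Vectors of $V$ will be regarded as linear functionals on $T_j$.

\begin{lemma}[Tangent Independence Lemma]\label{lem:indep}
Suppose that $H$ satisfies \eqref{eq:H}. For general $\eta\in Y^n$ there are vectors $u_i\in S_i$ such that, for every vertex $j$, the restrictions $u_i|_{T_j}$ with $i\in\Gamma(j)$ are linearly independent.
\end{lemma}

\begin{proof}
Take the $\eta_k$ in the affine cone over $Y$. Let $\Omega$ be the set of tuples of nonzero smooth points such that any $d$ or fewer entries are independent, and such that
\begin{equation}\label{eq:general}
\dim\bigl(T_j+\spn\eta_F\bigr)=\min(d,D+1+|F|)\qquad\text{whenever }j\notin F.
\end{equation}
Since $Y$ is irreducible and spans $V^*$, the set $\Omega$ is open and nonempty. The pairs $(\eta,u)$ with $\eta\in\Omega$ and $u_i\in S_i$ form a vector bundle $\cP$ over $\Omega$, which is smooth and irreducible.

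For $I\subseteq\Gamma(j)$, call $(j,I)$ \emph{deficient} if the restrictions $u_i|_{T_j}$, $i\in I$, are dependent at every point of $\cP$. There is a nonempty open set $\cP^\circ\subseteq\cP$ on which they are independent for every pair that is not deficient. It suffices to show that no pair is deficient. Suppose otherwise, and choose a deficient pair $(j,I)$ with $|I|$ as small as possible, the minimum being taken over all $j$.

\smallskip\noindent
\textbf{Step 1: A large intersection.}
At a point of $\cP^\circ$, the restrictions $u_i|_{T_j}$, $i\in I$, are minimally dependent. Any $|I|-1$ of them are a basis of their span $E$. The annihilator $K\subseteq T_j$ of $E$ satisfies
\begin{equation}\label{eq:K}
\dim K=D+2-|I|.
\end{equation}
If one $u_i$ is replaced by any other vector of $S_i$, the restrictions remain dependent. Hence every vector of $S_i$ restricts to an element of $E$. This shows that $K\subseteq W_i$ for every $i\in I$.

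\smallskip\noindent
\textbf{Step 2: Only common neighbors contribute.}
Let $C=\bigcap_{i\in I}\Gamma(i)$, which contains $j$. The claim is that $K\subseteq\spn\eta_C$.

Fix a point of $\cP^\circ$, and rescale the $u_i$ by nonzero scalars so that $\sum_{i\in I}u_i$ vanishes on $T_j$. Let $t\in K$. For each $i\in I$ there is a unique expansion
\[
t=\sum_{l\in\Gamma(i)}c_{il}\,\eta_l,
\]
and $c_{il}$ is set to $0$ for $l\notin\Gamma(i)$.

Take $k\notin C$ and $\theta\in T_k$. Move $\eta_k$ along a holomorphic curve with initial velocity $\theta$, keep all other $\eta_l$ fixed, and lift this curve to $\cP^\circ$. The space $T_j$ does not move, since $k\ne j$. By \eqref{eq:K} the space $K$ varies holomorphically along the curve, so $t$ extends to a holomorphic family $t(s)\in K(s)$. By Step 1 the expansions extend as well. Differentiating them at $s=0$ gives
\[
t'(0)\in c_{ik}\theta+W_i,\qquad\text{and hence}\qquad t'(0)(u_i)=c_{ik}\,\theta(u_i).
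\]
Sum over $i\in I$. Since $t'(0)\in T_j$, the left side of the sum is zero. As $\theta\in T_k$ was arbitrary,
\[
\sum_{i\in I\cap\Gamma(k)}c_{ik}\,u_i|_{T_k}=0.
\]
The set $I\cap\Gamma(k)$ is smaller than $I$, so $(k,I\cap\Gamma(k))$ is not deficient. Thus $c_{ik}=0$ for every $i\in I$, and the claim follows.

\smallskip\noindent
\textbf{Step 3: Counting.}
The sets $I$ and $C$ are the sides of a biclique of $H$. By \eqref{eq:H}, $|I|+|C|\le d$ and $|I|\le D$. Apply \eqref{eq:general} with $F=C\setminus\{j\}$, and recall that $\eta_j\in T_j$. This gives
\[
\dim K\le\dim\bigl(T_j\cap\spn\eta_C\bigr)=\max(1,D+1+|C|-d)\le D+1-|I|,
\]
which contradicts \eqref{eq:K}.
\end{proof}

\begin{remark}
When $Y$ is a full projective space, Lemma~\ref{lem:indep} is a form of the known criterion for the zero patterns attained by a generic linear code \cite{DSY}. Brakensiek, Dhar, and Gopi \cite{BDG} extended that criterion to general points of a variety. The present argument needs independence after restriction to a tangent space, and uses neither result.
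\end{remark}

\subsection{Proof of main results}
By Proposition~\ref{prop:dense}, a regular representation implies density, and density implies the existence of a representation in general position. Theorem~\ref{thm:main} therefore follows from this form of it.

\begin{MT}
Suppose that $\tau(X)\ge3$. If $G$ has an orthogonal representation in general position in $X$, then $H$ satisfies \eqref{eq:H}. If $H$ satisfies \eqref{eq:H}, then $G$ has a regular representation in $X$.
\end{MT}

\begin{proof}
In general position, $x_i$ is orthogonal to at most $D$ entries, so $|\Gamma(i)|\le D$. Each side of a biclique then has at most $D<d$ vertices and is represented by independent vectors. The two sides are mutually orthogonal, so together they have at most $d$ vertices.

For the second assertion, use induction on $n$. For $n=1$, take any smooth point. For $n>1$, let $H'$ be obtained from $H$ by deleting vertex $n$, and write $\Gamma'(i)$ for its neighborhoods. By induction and Proposition~\ref{prop:dense}, there is a component $\cC$ of $\cB(H')$ that dominates $Y^{n-1}$ and has dense Hermitian points. There is also a nonempty open set $\cC^\circ\subseteq\cC$ that meets no other component of $\cB(H')$, and on which each $x_i$ is transverse to $\eta_{\Gamma'(i)}$.

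Call a point $((x,\eta),\eta_n)\in\cC\times Y$ \emph{good} if
\begin{enumerate}
\item[(a)] $x_i$ is transverse to $\eta_{\Gamma(i)}$ for every $i<n$, and
\item[(b)] $\eta_n$ is transverse to $x_{\Gamma(n)}$.
\end{enumerate}

\smallskip\noindent
\textbf{A good point exists.}
Since $\cC^\circ$ dominates $Y^{n-1}$, one can choose $(x,\eta)\in\cC^\circ$ and $\eta_n\in Y$ so that $(\eta,\eta_n)$ is general in $Y^n$. In particular, $\eta_n$ is smooth, Lemma~\ref{lem:indep} applies to the tuple, and Lemma~\ref{lem:bertini} applies to each subtuple of length at most $D$.

For $i\in\Gamma(n)$ the set $\Gamma'(i)$ has fewer than $D$ elements, so $X_{\eta_{\Gamma'(i)}}$ is irreducible. Let each of these $x_i$ range independently over $X_{\eta_{\Gamma'(i)}}$, with all other coordinates fixed. The result is an irreducible subset of $\cB(H')$ that meets $\cC^\circ$. It therefore lies entirely in $\cC$.

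By Lemma~\ref{lem:indep}, the multilinear map
\[
(u_i)_{i\in\Gamma(n)}\longmapsto\bigwedge_{i\in\Gamma(n)}u_i|_{T_n}
\]
is not identically zero on $\prod_{i\in\Gamma(n)}S_i$, where the spaces $S_i$ are those of $H$. By parts (1) and (3) of Lemma~\ref{lem:bertini}, each $S_i$ is spanned by points of $X$ transverse to $\eta_{\Gamma(i)}$. The map is therefore nonzero at some tuple of such points. Substitute these for the $x_i$ with $i\in\Gamma(n)$. The new pair $(x,\eta)$ is still in $\cC$, and both (a) and (b) hold.

\smallskip\noindent
\textbf{A good point can be chosen Hermitian.}
Consider the image in $\cC$ of the set of good points. It is nonempty and constructible. It is also open in the Euclidean topology. Indeed, by (b) and the implicit function theorem, a small change in $x$ can be followed by a small change in $\eta_n$ that preserves $\eta_n(x_i)=0$ for $i\in\Gamma(n)$. All other requirements in (a) and (b) either hold throughout $\cC$ or are open conditions.

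The image thus contains a nonempty Zariski open subset of $\cC$, and hence a Hermitian point. Take a good point above it, and define $x_n\in X$ by $x_n^*=\eta_n$. Then $(x_1,\dots,x_n)$ is an orthogonal representation of $G$. Condition (a) is regularity at the vertices $i<n$, and the conjugate of (b) is regularity at vertex $n$.
\end{proof}

\section{Generalizations and concluding remarks}\label{sec:more}

\subsection{Several species of particles}
The unentangled states of a system with several species form a product of varieties. Because the Main Theorem covers arbitrary graphs, the method of Alon and Lov\'asz carries over. In the next statement the factors may be any mixture of projective spaces and the varieties of Examples~\ref{ex:slater}--\ref{ex:schmidt}.

\begin{theorem}\label{thm:species}
Let $p\ge2$. For $1\le k\le p$, let $X_k\subseteq\PP(V_k)$ be an irreducible projective variety of dimension $D_k\ge1$ that spans $V_k$ and has $\tau(X_k)\ge3$. Let $Z$ be the set of products $x_1\otimes\dots\otimes x_p$ with $x_k\in X_k$, and put $n=1+\sum_kD_k$. Then $f(Z)=n$ if and only if neither of the following holds:
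\begin{enumerate}
\item $n$ is odd and some $D_k$ is odd;
\item $p=2$, one factor is a curve, and the other is a full projective space.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that an unextendible basis of size $n$ exists, and let $H_k$ join two members when their $k$th factors are orthogonal. No point of $X_k$ is orthogonal to $D_k+1$ of the $k$th factors. Otherwise the remaining members could be divided into groups of sizes $D_l$, $l\ne k$, and Observation~\ref{obs:lower} would supply a point of $Z$ orthogonal to the whole basis. Thus $H_k$ has maximum degree at most $D_k$. Since these graphs cover $K_n$, they partition its edges and each $H_k$ is $D_k$-regular. Hence $nD_k$ is even, which excludes (1).

If $X_k=\PP(V_k)$, the $k$th factors are moreover in general position, so every biclique of $H_k$ has at most $D_k+1$ vertices. In case (2), say with $D_1=1$, the graph $H_1$ is a perfect matching on $n\ge4$ vertices. Its complement $H_2$ has a biclique on all $n=D_2+2$ vertices. This excludes (2).

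Conversely, suppose that neither condition holds. It suffices to partition the edges of $K_n$ into $D_k$-regular graphs $H_k$ whose bicliques have at most $\dim V_k$ vertices. The Main Theorem then represents the complement of each $H_k$ in general position in $X_k$. The resulting $n$ tensor products are pairwise orthogonal, and a point of $Z$ is orthogonal to at most $\sum_kD_k<n$ of them.

If $p\ge3$, or if $p=2$ and $D_1,D_2\ge2$, Theorem~\ref{thm:AL} gives an unextendible product basis of size $n$ for the local dimensions $D_k+1$. By the first two paragraphs, its graphs $H_k$ have the required properties. In the remaining case $p=2$ and, say, $D_1=1$. Then $n$ is even and $\dim V_2\ge D_2+2=n$, so a perfect matching and its complement will do.
\end{proof}

\subsection{The excluded cases}
In the two cases excluded by Theorem~\ref{thm:species}, the present results give only $f(Z)\ge n+1$. When all factors are projective spaces, the exact value is known \cite{CJ,J,W}. With a nonlinear factor it is not determined here.

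\subsection{Real states}
Complex scalars are essential to the doubling construction, since a real point cannot be separated from its conjugate. The conclusion itself fails over the reals: there is no nontrivial unextendible basis of real Slater determinants for $N=2$, $M=4$ \cite{CCZ}.

\appendix

\section{Unextendible biseparable bases}\label{sec:ubb}

When $d_1=2$, or when $d_1$ and $d_2\cdots d_p$ are both even, Theorem~\ref{thm:AL} shows that the bound cannot be attained using only products across the cut that isolates the first party. The construction below uses two cuts. From the Main Theorem it needs only the case of a full projective space: for $r\le\dim W$, the pairwise orthogonal $r$-tuples are dense in $\PP(W)^r$.

\begin{proof}[Proof of Theorem~\ref{thm:ubb}]
Write the space as $A\otimes B\otimes C$, where $A$ and $B$ belong to the first two parties. Put $R=B\otimes C$, $a=\dim A$, and $m=\dim R$. A cut whose sides have dimensions $s$ and $am/s$ satisfies $a\le s\le m$, so its Segre variety has dimension
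\[
s+am/s-2\le a+m-2.
\]
The set $\Sigma$ of biseparable states thus has dimension $a+m-2$. By Observation~\ref{obs:lower}, every subspace that avoids $\Sigma$ has codimension at least $a+m-1$. It remains to construct a basis of that size.

\smallskip\noindent
\textbf{The first $a-1$ states.}
Consider tuples $z_l=\beta_l\otimes\psi_l$, $1\le l<a$, with pairwise orthogonal $\beta_l\in B$ and arbitrary nonzero $\psi_l\in A\otimes C$. These tuples are dense among the $(a-1)$-tuples of points of the Segre variety for the cut $B\,|\,AC$, which is irreducible and spans the whole space. Let $L$ be the orthogonal complement of the $z_l$. By Lemma~\ref{lem:cut}, the tuple can be chosen so that
\begin{equation}\label{eq:sigma}
\dim\bigl(\Sigma\cap\PP(L)\bigr)\le m-1.
\end{equation}
Since $\dim C\ge a$, it can also be arranged that every $\psi_l$ has Schmidt rank $a$.

\smallskip\noindent
\textbf{The products that remain.}
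Let $P$ be the set of points $\alpha\otimes e\in\PP(L)$ with $\alpha\in A$ and $e\in R$. For $\alpha\ne0$, the linear form $\langle z_l,\alpha\otimes\cdot\,\rangle$ on $R$ is the tensor product of $\beta_l^*$ with a nonzero form on $C$. These $a-1$ forms are therefore independent. Hence $P$ is a projective bundle over $\PP(A)$, and in particular it is irreducible. Its projection to $\PP(R)$ is surjective, because a given $e$ imposes only $a-1$ linear conditions on $\alpha$.

The variety $P$ spans $L$. Indeed, if a linear form $\varphi$ on $A\otimes R$ vanishes on $P$, then for every $\alpha\ne0$ there is a unique expansion
\[
\varphi(\alpha\otimes\cdot\,)=\sum_lc_l(\alpha)\,\langle z_l,\alpha\otimes\cdot\,\rangle.
\]
The coefficients $c_l$ are regular functions on $\PP(A)$, so they are constant. Thus $\varphi$ is a combination of the $z_l^*$, and it vanishes on $L$.

\smallskip\noindent
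\textbf{The last $m$ states.}
Apply Lemma~\ref{lem:cut} in the space $L$, with $P$ in place of $X$. By \eqref{eq:sigma}, there is a nonempty open set of tuples in $P^m$ such that no point of $\Sigma\cap\PP(L)$ is orthogonal to all $m$ entries. The image of this set in $\PP(R)^m$ contains a nonempty open set, and therefore contains a pairwise orthogonal tuple $(e_1,\dots,e_m)$. Let $(\alpha_j\otimes e_j)_j$ be a tuple of the set that lies above it. Then
\[
z_1,\dots,z_{a-1},\quad\alpha_1\otimes e_1,\dots,\alpha_m\otimes e_m
\]
are $a+m-1$ pairwise orthogonal biseparable states, and no biseparable state is orthogonal to all of them.
\end{proof}

\end{document}
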